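\documentclass[12pt]{amsart}
\usepackage{amssymb}
\begin{document}

\def\tit#1{\par\medskip\noindent{\bf #1}\par\smallskip\noindent}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\s{\sigma}
\def\a{\alpha}
\def\supp{\operatorname{supp}}

\title[A short proof of the weak type estimate]
{A short proof of the weak type estimate for Calder\'on-Zygmund
operators in nonhomogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nazarov, Treil and Volberg showed that an $L^2$ bounded
Calder\'on-Zygmund operator maps finite measures to weak $L^1$ even if
the underlying measure is not doubling. We give a short proof which uses
no covering theorem, no maximal function, no dyadic lattice and no
duality. Point masses are spread out one at a time, each over a ball
that is doubling for the part of the measure not yet filled. The proof
works in every separable metric space. Cotlar's inequality and the weak
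type of the maximal singular operator are deduced afterwards.
\end{abstract}

\maketitle

Fix $n,\e>0$, a separable metric space $(X,\rho)$, and a Borel measure
$\mu$ on $X$ such that
$$
\mu(B(x,r))\le r^n\qquad (x\in X,\ r>0).
$$
Our balls are closed, $B(x,r):=\{y:\rho(x,y)\le r\}$; open balls give the
same condition. Fix also a kernel $K$, defined off the diagonal, with
$$
|K(x,y)|\le\frac1{\rho(x,y)^n}\leqno1)
$$
and, for $\rho(y,z)\le\frac12\rho(x,y)$,
$$
|K(x,y)-K(x,z)|,\ |K(y,x)-K(z,x)|\le
\frac{\rho(y,z)^\e}{\rho(x,y)^{n+\e}}.\leqno2)
$$
For a complex Borel measure $\nu$, of total variation $\|\nu\|$, write
$$
K\nu(x):=\int K(x,y)\,d\nu(y)\qquad(x\notin\supp\nu).
$$

\tit{Theorem 1 (Nazarov, Treil, Volberg).}
{\it Let $T$ be a bounded linear operator on $L^2(\mu)$ such that
$Tf=K(f\mu)$ a.e.\ outside $\supp(f\mu)$ for all
$f\in L^1(\mu)\cap L^2(\mu)$. Then
$$
\mu\{|T\nu|>t\}\le\frac{A\|\nu\|}{t}
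$$
for all complex Borel measures $\nu$ and all $t>0$, with $A$ determined
by $n$, $\e$ and $\|T\|:=\|T\|_{L^2(\mu)\to L^2(\mu)}$.}
\medskip

Here is the meaning of $T\nu$. Call $\nu$ {\it tame} if $\nu=f\mu+\s$,
where $f\in L^1(\mu)\cap L^2(\mu)$ and $\mu(\supp\s)=0$. In this case
$T\nu:=Tf+K\s$ is defined $\mu$-a.e. We shall see that $T$ extends in
exactly one way to all $\nu$ if convergence in total variation is to
imply convergence in measure, and that $T\nu=K\nu$ a.e.\ outside
$\supp\nu$. Definitions by truncated integrals are covered by Theorem 2
below.

Theorem 1 is proved in [NTV], for $X=\C$ and $n=1$ in the arXiv version
and for metric spaces in the journal version. The Cauchy kernel had been
treated before by Tolsa [T1]. A second proof, in $\mathbb R^d$, was
given by Tolsa [T2] by means of a nondoubling Calder\'on-Zygmund
decomposition. These two arguments were carried over to upper doubling
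spaces in [HLYY] and [BD] respectively. Conde-Alonso and Parcet [CP] have
a dyadic proof based on the lattice of David and Mattila [DM]. Stockdale
[S] shortened the argument of [NTV] in the case of Lebesgue measure, by
using the doubling property.

Our proof borrows from both [NTV] and [T2]. From [NTV] come the
reduction to point masses and their treatment one after another, with a
radius $r$ determined by the measure that the previous steps have left
free. From [T2] come the idea of placing a mass on that part of a larger
doubling ball where the previously placed density is small, and the
splitting of the resulting error into three terms. The new point is to
ask that the ball be doubling not for $\mu$, but for {\it the restriction
of $\mu$ to the set where the density is still small}. One then never has
to prove that this set occupies a fixed portion of the ball, which is the
main task in the decomposition of [T2].

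Below, $A_1,A_2,\dots$ depend only on $n$, $\e$ and $\|T\|$, and all sets
and functions are Borel.

\tit{Proof.}
We first record an integration by parts.

\tit{Calculus Lemma:}
{\it Let $y\in X$, $0<r\le R$, and let $\lambda$ be a positive measure
with $\lambda(B(y,s))\le\min(s^n,s^{n+1}/R)$ for all $s\ge r$. Then
$$
\int_{r\le\rho(x,y)\le2R}\frac{d\lambda(x)}{\rho(x,y)^n}\le1+2n,
\qquad
\int_{\rho(x,y)>2R}\frac{R^\e\,d\lambda(x)}{\rho(x,y)^{n+\e}}
\le1+\frac n\e.
$$}

\tit{Proof of Calculus Lemma:}
Since $u^{-p}=b^{-p}+p\int_u^bs^{-p-1}ds$, Fubini's theorem gives
$$
\int_{a\le\rho(x,y)\le b}\frac{d\lambda(x)}{\rho(x,y)^p}\le
\frac{\lambda(B(y,b))}{b^p}+p\int_a^b\frac{\lambda(B(y,s))}{s^{p+1}}\,ds.
$$
Take $p=n$, $a=r$, $b=2R$ for the first inequality, and $p=n+\e$, $a=2R$,
$b\to\infty$ for the second.
\medskip

The next lemma says that, as seen from a set $F$, a point mass may be
replaced by a bounded density living on the same set $F$.

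\tit{Spreading Lemma:}
{\it Let $F\subset X$, $y\in X$ and $0<\a<\mu(F)$. There are a function
$g$ and a set $E$ such that
$$
0\le g\le\chi_F,\qquad\int g\,d\mu=\a,\qquad\mu(E)\le\a,
$$
$$
\int_{F\setminus E}|\a K(x,y)-Tg(x)|\,d\mu(x)\le A_1\a.
$$}

Before proving it, we show how it gives the theorem. By homogeneity it is
enough, for each class of measures below, to consider $t=1$.

\smallskip
{\it Point masses.}
Let $\nu=\sum_{j=1}^N\a_j\delta_{y_j}$ with $\a_j>0$. We may assume that
$\mu(X)>\|\nu\|$. For $j=1,\dots,N$ in turn, apply Spreading Lemma to
$y_j$, $\a_j$ and
$$
F_j:=\{g_1+\dots+g_{j-1}\le1\}\qquad(F_1=X),
$$
and call the outcome $g_j$, $E_j$. This is legitimate, because
$\mu(X\setminus F_j)\le\a_1+\dots+\a_{j-1}$ by Chebyshev's inequality,
and so $\mu(F_j)>\a_j$.

Put $G:=g_1+\dots+g_N$. Each step adds at most $1$, and only at points
where the sum was at most $1$. Hence $G\le2$ and
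$\int G^2d\mu\le2\|\nu\|$. The set
$$
\Omega:=\{G>1\}\cup E_1\cup\dots\cup E_N
$$
has measure at most $2\|\nu\|$, and its complement lies in every
$F_j\setminus E_j$. Adding up the estimates of the lemma, we get
$$
\int_{X\setminus\Omega}|K\nu-TG|\,d\mu\le A_1\|\nu\|.
$$
Therefore
$$
\mu\{|K\nu|>1\}\le\mu(\Omega)+2\int_{X\setminus\Omega}|K\nu-TG|\,d\mu
+4\int|TG|^2d\mu\le A_2\|\nu\|,
$$
where $A_2=2+2A_1+8\|T\|^2$.

\smallskip
The passage to general $\nu$ is routine, but we give it in full. It uses
the fact that a finite Borel measure on a metric space is inner regular
with respect to closed sets.

\smallskip
{\it Measures seen from outside the support.}
Let $\nu\ge0$. Split $\supp\nu$ into countably many sets of diameter at
most $1/k$, and keep finitely many of them which carry all the mass but
$1/k$. Moving the mass of each to one of its points, we obtain a finite
sum of point masses $\nu_k$ with $\|\nu_k\|\le\|\nu\|$. If
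$x\notin\supp\nu$, then $K(x,\cdot)$ is bounded and uniformly continuous
on $\supp\nu$, so $K\nu_k(x)\to K\nu(x)$. By Fatou's lemma the bound just
proved holds for $\nu$ outside its support. Writing a complex $\nu$ as a
combination of four positive measures, we conclude that
$$
\mu\{x\notin\supp\nu:|K\nu(x)|>t\}\le16A_2\|\nu\|/t.\eqno(1)
$$

{\it Tame measures.}
Let $\nu=f\mu+\s\ne0$ be tame. Since $|f|^2\mu$ is finite, there is a
closed set $S\subset\{|f|>1\}$ with
$\int_{\{|f|>1\}\setminus S}|f|^2d\mu\le\|\nu\|$. Then
$h:=f\chi_{X\setminus S}$ satisfies $\int|h|^2d\mu\le2\|\nu\|$. The closed
set $S\cup\supp\s$ has measure at most $\|\nu\|$ and supports $\nu-h\mu$,
and $T\nu=Th+K(\nu-h\mu)$ a.e.\ outside it. As
$\|\nu-h\mu\|\le\|\nu\|$, Chebyshev's inequality and (1) give the theorem
for $\nu$, with $A=1+8\|T\|^2+32A_2$.

\smallskip
{\it All measures.}
Let $\nu=f\mu+\s$ be the Lebesgue decomposition of an arbitrary $\nu$.
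Take closed $\mu$-null sets $Z_k$ with $|\s|(X\setminus Z_k)\to0$. The
measures $\nu_k:=f\chi_{\{|f|\le k\}}\mu+\chi_{Z_k}\s$ are tame, are
supported in $\supp\nu$, and tend to $\nu$ in total variation. Tame
measures form a linear space on which $T$ is linear and of weak type.
Hence $T\nu_k$ converges in measure, and every tame sequence tending to
$\nu$ gives the same limit $T\nu$, which is linear in $\nu$. Passing to an
a.e.\ convergent subsequence, we see that $T\nu$ satisfies the required
inequality and equals $K\nu$ a.e.\ outside $\supp\nu$.

Only the lemma is left.

\tit{Proof of Spreading Lemma.}
The function $m(s):=\mu(F\cap B(y,s))$ is nondecreasing and right
continuous, is at most $s^n$, and tends to $\mu(F)>\a$ as $s\to\infty$.
Let $r>0$ be the least radius with $m(r)\ge\a$. Then
$$
E:=\{x\in F:\rho(x,y)<r\}
$$
has measure at most $\a$. On $[r,\infty)$ the ratio $m(s)/s^{n+1}$ is
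positive and upper semicontinuous, and it tends to $0$ at infinity. Let
$R\ge r$ be a point where it is largest. Thus
$$
m(s)\le(s/R)^{n+1}m(R)\le s^{n+1}/R\qquad(s\ge r).\eqno(2)
$$
In particular, Calculus Lemma applies to $\lambda=\chi_F\mu$. Put
$$
g:=\frac{\a}{m(R)}\,\chi_{F\cap B(y,R)}.
$$
Then $\int g\,d\mu=\a$, and $0\le g\le\chi_F$ because $m(R)\ge\a$.

For a.e.\ $x\notin B(y,2R)$ we have, by 2),
$$
|\a K(x,y)-Tg(x)|=\Bigl|\int[K(x,y)-K(x,z)]\,g(z)\,d\mu(z)\Bigr|
\le\frac{\a R^\e}{\rho(x,y)^{n+\e}},
$$
so the integral over $F\setminus B(y,2R)$ is at most $(1+n/\e)\a$. Inside
$B(y,2R)$ we treat the two terms separately. By 1) and Calculus Lemma,
$$
\int_{(F\setminus E)\cap B(y,2R)}\a|K(x,y)|\,d\mu(x)\le(1+2n)\a.
$$
By the Cauchy-Schwarz inequality and (2),
$$
\int_{F\cap B(y,2R)}|Tg|\,d\mu\le
\sqrt{m(2R)}\,\|T\|\,\frac{\a}{\sqrt{m(R)}}\le2^{(n+1)/2}\|T\|\,\a.
$$
The lemma follows, with $A_1=2+2n+n/\e+2^{(n+1)/2}\|T\|$. This completes
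the proof of Theorem 1.
\medskip

{\bf Remark.} Let us list what has been removed. For point masses, the
proof in [NTV] needs a Cotlar type inequality for the adjoint operator,
the $L^2$ bound for a maximal function (hence a covering theorem), and a
duality argument. The proof in [T2] needs Besicovitch's covering theorem,
differentiation along small doubling cubes, an ordering of the selected
cubes by size, and a weak-$*$ limit. Here the masses are taken in any
order, and two balls with different centers are never compared.

That a run of nondoubling scales contributes only a bounded amount is
known from [DM] and [NTV]. We obtain this, together with the doubling
ball, from the single inequality (2). Selecting a ball by maximizing a
density ratio is a familiar device, for which we claim no credit.
\medskip

With Theorem 1 in hand, the same choice of $R$ also disposes of the
maximal singular operator
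$$
T^\sharp\nu(x):=\sup_{r>0}|T_r\nu(x)|,\qquad
T_r\nu(x):=\int_{\rho(x,y)\ge r}K(x,y)\,d\nu(y).
$$
Only now does a maximal function appear. For $x\in\supp\mu$, which is a
set of full measure, let
$$
M\nu(x):=\sup_{s>0}\frac{|\nu|(B(x,s))}{\mu(B(x,5s))},
$$
and let $Mf:=M(f\mu)$. Every family of balls with bounded radii has a
disjoint subfamily whose fivefold dilates cover its union
([H], Theorem 1.2). Applying this with $s\le s_0$ and letting
$s_0\to\infty$, one gets the usual estimate
$$
\mu\{M\nu\ge t\}\le\|\nu\|/t.\eqno(3)
$$
Up to the choice of maximal function, the next theorem is also from
[NTV], and we follow the plan of the proof of Theorem 4 in the arXiv
version.

\tit{Theorem 2.}
{\it Let $T$ be as in Theorem 1 and put $D:=2\cdot5^{n+1}$. For every
complex Borel measure $\nu$ and all $p,t>0$,
$$
T^\sharp\nu\le\{D\,M(|T\nu|^p)\}^{1/p}+A_3M\nu\quad\text{on }\supp\mu,
$$
and
$$
\mu\{T^\sharp\nu>t\}\le A_4\|\nu\|/t.
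$$}

\tit{Proof.}
Assume $\nu\ne0$. Fix $r>0$ and $x\in\supp\mu$ with
$L:=M\nu(x)<\infty$. Let $m(s):=\mu(B(x,s))$, choose $R\ge r$ as before so
that (2) holds, and put $B:=B(x,R)$. For $s\ge r$,
$$
|\nu|(B(x,s))\le L\,m(5s)\le5^{n+1}L\min(s^n,s^{n+1}/R),
$$
so Calculus Lemma, with center $x$, applies to $|\nu|/(5^{n+1}L)$. Split
$\nu=\nu'+\nu''$, where $\nu':=\chi_{B(x,2R)}\nu$. For $z\in B$,
\begin{equation*}
\begin{split}
|T_r\nu(x)-K\nu''(z)|&\le
\int_{r\le\rho(x,y)\le2R}\frac{d|\nu|(y)}{\rho(x,y)^n}
+\int_{\rho(x,y)>2R}\frac{R^\e\,d|\nu|(y)}{\rho(x,y)^{n+\e}}\\
&\le5^{n+1}A_1L,
\end{split}
\end{equation*}
and $K\nu''=T\nu-T\nu'$ a.e.\ on $B$. Moreover,
$\|\nu'\|\le L\,m(10R)\le10^{n+1}L\,\mu(B)$. By Theorem 1,
$|T\nu'|\le2\cdot10^{n+1}AL$ outside a set of measure at most $\mu(B)/2$.
Hence, with $A_3=5^{n+1}A_1+2\cdot10^{n+1}A$,
$$
|T_r\nu(x)|\le|T\nu(z)|+A_3M\nu(x)\qquad(z\in H),\eqno(4)
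$$
where $H\subset B$ and $\mu(H)\ge\mu(B)/2\ge\mu(B(x,5R))/D$. Since
$\inf_H|T\nu|^p\le D\,M(|T\nu|^p)(x)$, the first assertion follows.

For the second, let $U:=\{|T\nu|>t\}$. Suppose that $M\nu(x)<t$ and
$|T_r\nu(x)|>(A_3+1)t$ for some $r$. Then $H\subset U$ by (4), and so
$M\chi_U(x)\ge1/D$. By (3) and Theorem 1,
$$
\mu\{T^\sharp\nu>(A_3+1)t\}\le\frac{\|\nu\|}t+D\mu(U)
\le(1+DA)\frac{\|\nu\|}t.
$$
This proves Theorem 2.
\medskip

{\bf Remark.} In [T2] and elsewhere, $L^2$ boundedness means that the
operators $f\mapsto T_r(f\mu)$ are bounded uniformly in $r$. Any weak
limit point of these operators as $r\to0$ satisfies the hypothesis of
Theorem 1. Theorem 2 then gives the weak type estimate for all the
$T_r\nu$ at once, and for principal values wherever they exist.

\tit{References}

[BD] T. A. Bui, X. T. Duong, Hardy spaces, regularized BMO spaces and the
boundedness of Calder\'on-Zygmund operators on non-homogeneous spaces.
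J. Geom. Anal., {\bf 23} (2013); arXiv:1009.1274.

[CP] J. M. Conde-Alonso, J. Parcet, Nondoubling Calder\'on-Zygmund
theory: a dyadic approach. J. Fourier Anal. Appl., {\bf 25} (2019);
arXiv:1604.03711.

[DM] G. David, P. Mattila, Removable sets for Lipschitz harmonic
functions in the plane. Rev. Mat. Iberoamericana, {\bf 16} (2000),
pp. 137--215.

[H] J. Heinonen, Lectures on Analysis on Metric Spaces. Springer,
New York, 2001.

[HLYY] T. Hyt\"onen, S. Liu, Da. Yang, Do. Yang, Boundedness of
Calder\'on-Zygmund operators on non-homogeneous metric measure spaces.
Canad. J. Math., {\bf 64} (2012); arXiv:1011.2937.

[NTV] F. Nazarov, S. Treil, A. Volberg, Weak type estimates and Cotlar
inequalities for Calder\'on-Zygmund operators on nonhomogeneous spaces.
Internat. Math. Res. Notices, 1998, No. 9, pp. 463--487; earlier version
arXiv:math/9711210.

[S] C. B. Stockdale, A different approach to endpoint weak-type estimates
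for Calder\'on-Zygmund operators. J. Math. Anal. Appl., {\bf 487} (2020);
arXiv:1812.11392.

[T1] X. Tolsa, $L^2$-boundedness of the Cauchy integral operator for
continuous measures. Duke Math. J., {\bf 98} (1999), pp. 269--304.

[T2] X. Tolsa, A proof of the weak $(1,1)$ inequality for singular
integrals with non doubling measures based on a Calder\'on-Zygmund
decomposition. Publ. Mat., {\bf 45} (2001), pp. 163--174;
arXiv:math/0002221.

\end{document}
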